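\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\UU}{\mathcal U}
\newcommand{\Fp}{\mathcal F_p}
\newcommand{\cost}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
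\newcommand{\sep}{\operatorname{sep}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\title[The optimal strong Schur $p$-constant]
{The optimal strong Schur $p$-constant of Lipschitz-free $p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<p<q\leq1$, Albiac, Ansorena and C\'uth proved that the
Lipschitz-free $p$-space over a $q$-metric space has the Schur
$p$-property. We prove that it always has the strong Schur
$p$-property, and that the best constant valid for all $q$-metric
spaces is $(1+2^{p/q-1})^{1/p}$. For proper spaces the constant
is $1$. We also settle the endpoint $q=p$. The free $p$-space over a
complete $p$-metric space $(M,d)$ has the Schur $p$-property if and
only if $(M,d^p)$ is purely $1$-unrectifiable, and in that case the
same quantitative conclusions hold. In particular, for $p<1$ the Schur
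and strong Schur $p$-properties coincide on Lipschitz-free $p$-spaces,
which answers a question of Albiac, Ansorena, B\'ima and C\'uth in this
range.
\end{abstract}

\maketitle

\section{Introduction}

\noindent We work over the real field, with an exponent $p\in(0,1)$.
A sequence $(x_n)$ in a $p$-Banach space $X$ has \emph{lower
$\ell_p$-estimate} $c$ if $\norm{\sum a_nx_n}^p\geq c^p\sum\abs{a_n}^p$
for all finitely supported $(a_n)$. In the terminology of
\cite[Definitions~2.2 and~2.5]{AABC}, $X$ has the \emph{Schur
$p$-property} if each bounded uniformly separated sequence has a
subsequence with a positive lower $\ell_p$-estimate. It has the
\emph{$K$-strong Schur $p$-property}, $K\geq1$, if for all $\Delta>0$
and $K_0>K$ each normalized $\Delta$-separated sequence has a
subsequence with lower $\ell_p$-estimate $\Delta/(2^{1/p}K_0)$. It has
the \emph{strong Schur $p$-property} if this holds for some $K$.

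Recall that $d$ is a $q$-metric when $d^q$ is a metric. Albiac,
Ansorena and C\'uth \cite[Theorem~1]{AAC} proved that $\Fp(M)$ has the
Schur $p$-property whenever $M$ is a $q$-metric space and $p<q\leq1$.
They obtained the strong property for compact $M$, and deduced it for
subsets of finite-dimensional normed spaces. Their constant for compact
spaces \cite[Theorem~2]{AAC} exceeds $3^{1/p}$ and tends to infinity as
$q$ decreases to $p$. We remove compactness and find the best constant.
For $p\leq q\leq1$, put
\[
 \kappa_{p,q}=\bigl(1+2^{p/q-1}\bigr)^{1/p}\leq2^{1/p}.
\]

\begin{theoremintro}\label{thm:A}
Let $0<p<q\leq1$. For every pointed $q$-metric space $M$, the space
$\Fp(M)$ has the $\kappa_{p,q}$-strong Schur $p$-property. No smaller
constant works for all $M$. When $q=1$, no smaller constant works for
$M=c_0$.
\end{theoremintro}

At $q=p$ a hypothesis is needed, because $L_p[0,1]$ is the free
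$p$-space over $([0,1],\abs{\cdot}^{1/p})$. A metric space is
\emph{purely $1$-unrectifiable} if every Lipschitz image in it of a
subset of $\RR$ has zero one-dimensional Hausdorff measure
$\mathcal H^1$.

\begin{theoremintro}\label{thm:B}
For a complete pointed $p$-metric space $(M,d)$, the following are
equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The metric space $(M,d^p)$ is purely $1$-unrectifiable.
\item $\Fp(M)$ has the $2^{1/p}$-strong Schur $p$-property.
\item $\Fp(M)$ has the Schur $p$-property.
\item $\Fp(M)$ contains no isomorphic copy of $L_p[0,1]$.
\end{enumerate}
The constant $2^{1/p}=\kappa_{p,p}$ in \textup{(ii)} is best possible.
\end{theoremintro}

For proper spaces, that is, spaces whose closed bounded sets are
compact, the constant is the same as for $\ell_p$.

\begin{theoremintro}\label{thm:C}
Let $(M,d)$ be a proper pointed $q$-metric space, where either
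$p<q\leq1$, or $q=p$ and $(M,d^p)$ is purely $1$-unrectifiable. Then
$\Fp(M)$ has the $1$-strong Schur $p$-property.
\end{theoremintro}

The equivalence of (i), (iii) and (iv) in Theorem~\ref{thm:B} is the
counterpart of a theorem of Aliaga, Gartland, Petitjean and Proch\'azka
for $p=1$ \cite[Theorem~C]{AGPP}. Also for $p=1$, Kalenda
\cite[Example~8.5]{Kalenda} found a graph whose free space fails the
$1$-strong Schur property. C\'uth and Kalenda \cite{CK} proved that
free spaces over uniformly discrete spaces are $3$-Schur, and their
introduction records the known analogue of Theorem~\ref{thm:C}. Our
proof needs $p<1$, and we make no claim for $p=1$.

The method differs from that of \cite{AAC}. We use neither operators
into $\ell_p$-sums nor the canonical embedding theorem of \cite{AA},
whose constant would enter the estimates. Instead we modify directly
the flows that compute the quasi-norm. Every bounded sequence splits
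into a concentrated part and a diffuse part, and the cost of a flow
splits accordingly. A cutoff argument then shows that each edge is
charged at most $1+2^{p/q-1}$ times its cost.

Several ingredients adapt known ideas. The reduction to forests appears
in \cite{CR} and is standard in branched transport \cite{Xia}. Cutting
at a random threshold is a familiar rounding device; see \cite{CKR}.
The splitting is modelled on those of Kadec--Pe\l czy\'nski \cite{KP}
and Brezis--Lieb \cite{BL}, and it rests on a discrete relative of the
lower semicontinuity of concave masses \cite{CDMS}. Pure
unrectifiability enters through limits of discrete paths, as in
\cite{Bate,AGPP}.

Section~\ref{sec:prelim} introduces flows, Section~\ref{sec:cutoff}
contains the cutoff estimates, and Section~\ref{sec:splitting} proves
the splitting. Proper bases are treated in Section~\ref{sec:proper} and
arbitrary ones in Section~\ref{sec:general}.
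Section~\ref{sec:optimal} shows that the constant and the hypothesis
are optimal, and Section~\ref{sec:applications} gives applications.

\section{Preliminaries}\label{sec:prelim}

From now on $p\leq q\leq1$ and $(M,d,0)$ is a pointed $q$-metric space.
The $p$-Banach space $\Fp(M)$ is the closed span of an isometric copy
$\delta(M)$ of $M$, with $\delta(0)=0$. Every Lipschitz map from $M$ to
a $p$-Banach space that vanishes at $0$ extends to an operator on
$\Fp(M)$ whose norm is the Lipschitz constant
\cite[Theorem~4.5]{AACD}. Completing $M$ leaves $\Fp(M)$ unchanged
\cite[Proposition~4.17]{AACD}, so we assume that $M$ is complete. Put
\[
 \theta=p/q,\qquad \lambda=2^{\theta-1},\qquad D=d^q,\qquad
 \rho=d^p=D^\theta,\qquad N(\mu)=\norm\mu^p .
\]
Both $D$ and $\rho$ are metrics, and $\kappa_{p,q}^p=1+\lambda$. Since
$2^{\theta-1}\geq1+(\theta-1)\log2$, we have
\begin{equation}\label{eq:lambda}
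 \theta\leq\lambda\leq1.
\end{equation}
Metric notions refer to $\rho$ unless $D$ is mentioned, and
$[A]_r=\{u:\rho(u,A)\leq r\}$. A set is \emph{pointed} if it
contains $0$.

If $f\colon(M,\rho)\to\RR$ is Lipschitz, the universal property gives
an operator $\Sigma_f\colon\Fp(M)\to L_p(\RR)$ with
\begin{equation}\label{eq:slicing}
 \Sigma_f\delta(u)=\one_{(-\infty,f(u))}-\one_{(-\infty,f(0))},
 \qquad \norm{\Sigma_f}^p\leq\Lip(f).
\end{equation}
Let $\mu=\sum_{u\neq0}\mu(u)\delta(u)$ be a finite sum, let
$\supp\mu=\{u\ne0:\mu(u)\neq0\}$, and let $A$ be finite and pointed.
Put $N_A(\mu)=\dist(\mu,\spn\delta(A))^p$. For $u\notin A$,
\begin{equation}\label{eq:coefficient}
 \abs{\mu(u)}^p\,\rho\bigl(u,(A\cup\supp\mu)\setminus\{u\}\bigr)
 \leq N_A(\mu).
\end{equation}
Indeed, let $r$ be the distance on the left and
$f=(r-\rho(\cdot,u))^+$. Then $\Sigma_f$ annihilates $\delta(A)$ and
$\Sigma_f\mu=\mu(u)\one_{[0,r)}$. In particular, the coefficients of a
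finitely supported vector are unique. For $I\subseteq M$ we write
$\mu(I)=\sum_{u\in I\setminus\{0\}}\mu(u)$ and
$\mu|_I=\sum_{u\in I\setminus\{0\}}\mu(u)\delta(u)$. We write
$\mu\equiv_A\nu$ if $\mu-\nu\in\spn\delta(A)$.

An \emph{edge} is a pair $e=(u,v)\in M^2$, and its length is
$\rho(e)=\rho(u,v)$. The total length of a finite set $E$ of edges is
denoted by $\ell(E)$. A \emph{path} has finitely many distinct
vertices, possibly only one, and its edges may have either orientation.
A \emph{flow} is a finitely supported function $T\colon M^2\to\RR$. Its
boundary, and its cost for a weight $w\colon M^2\to[0,\infty)$, are
\[
 \partial T=\sum_{u,v}T(u,v)\bigl(\delta(u)-\delta(v)\bigr),
 \qquad
 \cost_w(T)=\sum_e\abs{T(e)}^pw(e).
\]
The cost is subadditive in $T$ and additive in $w$. With
$\cost=\cost_\rho$, we have
\begin{equation}\label{eq:flow-formula}
 N_A(\mu)=\inf\{\cost(T):\partial T\equiv_A\mu\}.
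\end{equation}
For $A=\{0\}$, the infimum dominates $N$ and is the $p$th power of a
$p$-norm for which $\delta$ is contractive, so equality follows from
the universal property. The general case follows at once.

\begin{lemma}[Reduction to forests]\label{lem:forest}
Let $A$ be finite and pointed and let $\partial T\equiv_A\mu$. For each
edge $e$, let $\varphi_e\colon[0,\infty)\to[0,\infty)$ be concave with
$\varphi_e(0)=0$. There is a flow $U$ such that
\[
 \partial U\equiv_A\mu,\qquad
 \sum_e\varphi_e(\abs{U(e)})\leq\sum_e\varphi_e(\abs{T(e)}),
\]
and the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item When $A$ is collapsed to one vertex, $\supp U$ becomes a forest,
without loops or parallel edges.
\item Each nonzero value of $\abs U$ equals $\abs{\mu(G)}$ for some
$G\subseteq M\setminus A$.
\item The set $\supp U$ is the edge-disjoint union of at most
$2\abs{\supp\mu}$ paths $P_i$. On $P_i$ the function $\abs U$ is a
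constant $b_i$, and
$\partial U=\sum_i b_i(\delta(s_i)-\delta(s_i'))$, where $s_i,s_i'$ are
the endpoints of $P_i$. Every edge of $\supp U$ is joined to $\supp\mu$
by a path in $\supp U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the collapsed graph has a cycle, possibly with one or two
edges. There is a flow $C$, equal to $\pm1$ on the cycle and to $0$
elsewhere, with $\partial C\equiv_A0$. The values of $s$ for which
$T+sC$ vanishes on some edge of the cycle divide $\RR$ into finitely
many closed intervals and two closed half-lines. On each of these,
$s\mapsto\sum_e\varphi_e(\abs{T(e)+sC(e)})$ is concave and nonnegative.
Its minimum is therefore attained at one of the dividing values. This
removes an edge without increasing the sum, and iteration gives (a).

Deleting an edge $e$ splits its tree into two parts. One of them, $G$,
does not contain the collapsed vertex, and
$\mu(G)=(\partial U)(G)=\pm U(e)$. This is (b).

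For (c), regard the endpoints in $A$ of different edges as different
leaves. Each resulting tree has at most one such leaf, and its other
leaves lie in $\supp\mu\setminus A$. If it contains $k$ points of
$\supp\mu\setminus A$, then $k\geq1$ and it has at most $k-1$ vertices
of degree at least three. Cutting at these two kinds of vertices leaves
at most $2k-1$ paths. The flow is conserved at their interior vertices.
\end{proof}

\section{Cutoff principles}\label{sec:cutoff}

If two points lie at $D$-distance $r$ from a third, the edge joining
them has length at most $(2r)^\theta=2\lambda r^\theta$. This saving
leads us to discount the edges that end in a given set. We compute the
resulting quantity and then show how a single flow controls several
such quantities at once.

\subsection{Discounted quotients}

Let $A$ be finite and pointed and let $t\in\{\lambda,1\}$. Let
$\rho_A^t(e)=t\rho(e)$ if $e$ has an endpoint in $A$, and
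$\rho_A^t(e)=\rho(e)$ otherwise. For finitely supported $\mu$ and
$a\in M$, put
\begin{align*}
 N_A^t(\mu)&=\inf\{\cost_{\rho_A^t}(T):\partial T\equiv_A\mu\},\\
 Q^t(\mu,a)&=\inf_{b\in M}
 \Bigl(N\bigl(\mu-\mu(M)\delta(b)\bigr)+t\abs{\mu(M)}^p\rho(b,a)\Bigr).
\end{align*}
Then $N_A^t$ is $p$-homogeneous, $N_A^t\leq N$ and $N_A^1=N_A$.
Moreover, for $\mu\neq0$,
\begin{equation}\label{eq:Q1}
 Q^1(\mu,a)=N\bigl(\mu-\mu(M)\delta(a)\bigr)
 \geq\abs{\mu(M)}^p\rho(a,\supp\mu).
\end{equation}
The inequality follows from \eqref{eq:slicing} with
$f=\min\{\rho(\cdot,a),\rho(a,\supp\mu)\}$.

\begin{lemma}\label{lem:partition}
With $\mathcal P$ ranging over the partitions of $\supp\mu$,
\[
 N_A^t(\mu)=\min_{\mathcal P}\sum_{I\in\mathcal P}
 \min_{a\in A}Q^t(\mu|_I,a).
\]
\end{lemma}

\begin{proof}
Adding flows for the separate blocks proves $\leq$. For the converse,
it suffices to bound from below the cost of a flow $U$ as in
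Lemma~\ref{lem:forest}. Let $G$ be a component of the graph on
$M\setminus A$ formed by the edges of $U$ that avoid $A$. By (a), at
most one edge of $U$ joins $G$ to $A$. If such an edge joins $b\in G$
to $a\in A$, it carries $\pm\mu(G)$, and the edges inside $G$ have
boundary $\mu|_G-\mu(G)\delta(b)$. If there is none, then $\mu(G)=0$
and the edges inside $G$ have boundary $\mu|_G$. In both cases the
edges meeting $G$ cost at least $\min_{a\in A}Q^t(\mu|_G,a)$. The
components partition $\supp\mu\setminus A$. The points of
$A\cap\supp\mu$ form singleton blocks, which contribute zero.
\end{proof}

\begin{lemma}[Cutoff]\label{lem:cutoff}
Let $\chi\colon M\to[0,1]$ equal $1$ on $\supp\mu\setminus A$. Define a
symmetric weight by
\begin{equation}\label{eq:weight}
 w(u,v)=\chi(v)\rho(u,v)+t\bigl(\chi(u)-\chi(v)\bigr)\rho(u,A)
 \quad\text{if }\chi(u)\geq\chi(v).
\end{equation}
Then $N_A^t(\mu)\leq\cost_w(T)$ whenever $\partial T\equiv_A\mu$.
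\end{lemma}

\begin{proof}
For $0<s<1$, let $G=\{\chi>s\}$. Keep the edges of $T$ with both
endpoints in $G$ and delete those with neither. If an edge has exactly
one endpoint $u$ in $G$, move its other endpoint to a point of $A$
nearest to $u$. The new flow $T_s$ satisfies
$\partial T_s\equiv_A(\partial T)|_G\equiv_A\mu$. An edge with
endpoints $u,v$, where $\chi(u)\geq\chi(v)$, is kept for $s<\chi(v)$
and moved for $\chi(v)\leq s<\chi(u)$. Bound the $\rho_A^t$-cost of
$T_s$ by the sum of the contributions of the original edges, and
integrate in $s$.
\end{proof}

\subsection{Assembly of the weights}

For finite pointed sets $S$ and $A$, let $w[S,A,t]$ be the weight
\eqref{eq:weight} associated with
\[
 \chi(u)=\Bigl(1-\frac{D(u,S)}{D(u,A)}\Bigr)^+\quad(u\notin A),
 \qquad \chi=0\text{ on }A.
\]
Lemma~\ref{lem:cutoff} applies to this weight whenever
$\supp\mu\subseteq S$. The constant $\kappa_{p,q}$ comes from the next
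estimate.

\begin{lemma}[Assembly]\label{lem:assembly}
Let $w_i=w[S_i,A_i,t_i]$ be finitely many weights such that
$S_i\subseteq A_j$ whenever $i\neq j$. Suppose that $t_i=\lambda$ for
all indices but at most one. Then $\sum_iw_i\leq(1+\lambda)\rho$.
\end{lemma}

\begin{proof}
Put $h_i=D(\cdot,S_i)$ and $g_i=D(\cdot,A_i)$. Since $g_i\leq h_j$ for
$i\neq j$, the cells $\{\chi_i>0\}=\{h_i<g_i\}$ are pairwise disjoint.
Fix $u\neq v$ and put $L=D(u,v)$. Only cells that meet $\{u,v\}$
contribute to $\sum_iw_i(u,v)$.

Suppose first that exactly one cell does. Omit its index and assume
$\chi(u)\geq\chi(v)$. We have $\chi(u)g(u)=g(u)-h(u)$ and
$\chi(v)g(v)\geq g(v)-h(v)$, so
\begin{multline*}
 \chi(v)L+\bigl(\chi(u)-\chi(v)\bigr)g(u)\\
 \leq\chi(v)L+\bigl(1-\chi(v)\bigr)\bigl(g(u)-g(v)\bigr)+h(v)-h(u)
 \leq2L.
\end{multline*}
The two coefficients on the left have sum at most $1$. By the concavity
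of $s\mapsto s^\theta$,
\[
 w(u,v)\leq\chi(v)L^\theta+\bigl(\chi(u)-\chi(v)\bigr)g(u)^\theta
 \leq(2L)^\theta=2\lambda L^\theta\leq(1+\lambda)L^\theta.
\]

Now suppose that $u$ lies in the $i$th cell and $v$ in the $j$th, with
$i\neq j$. By symmetry we may assume $t_j=\lambda$. Write $h_i(u)=aL$,
$h_j(v)=bL$ and $s=b-a$. Then
\[
 aL<g_i(u)\leq h_j(u)\leq(1+b)L,\qquad bL<g_j(v)\leq(1+a)L,
\]
and in particular $\abs s<1$. The function $g\mapsto(1-h/g)g^\theta$
increases for $g>h$. Hence
\[
 \frac{w_i(u,v)+w_j(u,v)}{L^\theta}
 \leq\frac{1+s}{(1+b)^{1-\theta}}+\lambda\frac{1-s}{(1+a)^{1-\theta}}.
\]
If $s\leq0$, this is at most $1+s+\lambda(1-s)\leq1+\lambda$. If $s>0$,
then $b\geq s$, and it is at most
\[
 (1+s)^\theta+\lambda(1-s)\leq1+\lambda+(\theta-\lambda)s\leq1+\lambda
\]
by \eqref{eq:lambda}.
\end{proof}

\section{Concentrated and diffuse sequences}\label{sec:splitting}

Call $M$ \emph{admissible} if either $q>p$, or $q=p$ and $(M,\rho)$ is
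purely $1$-unrectifiable. In
Sections~\ref{sec:splitting}--\ref{sec:general} we assume that $M$ is
admissible.

Fix a free ultrafilter $\UU$ on $\NN$. The symbol $\lim$ denotes the
limit along $\UU$, and ``for most $n$'' means for all $n$ in some
member of $\UU$. Vectors and flows that are defined and bounded only
for most $n$ are taken to be zero for the other indices.

Let $\widehat M$ be the metric ultrapower of $(M,\rho)$, formed from
the bounded sequences. It contains $M$ as a closed subset. For each
$v\in\widehat M$, fix a representative $(v_n)$, constant if $v\in M$.
For finite $V\subseteq\widehat M$, put $V_n=\{v_n:v\in V\}$.

If $C=(C_n)$ is a uniformly bounded sequence of subsets of $M$, let
$\widehat C$ consist of the classes of the bounded sequences that
belong to $C_n$ for most $n$. We use the same notation for subsets of
$M^2$. The set $\widehat C$ is closed, and
$\rho(v,\widehat C)=\lim\rho(v_n,C_n)$. If $\widehat C$ is covered by
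the open balls of radius $r$ centered in a finite set $V$, then
$C_n\subseteq[V_n]_r$ for most $n$. In particular, if $\widehat C$ is
empty, then so is $C_n$ for most $n$.

\subsection{The decomposition}

\begin{definition}
A uniformly bounded sequence $E=(E_n)$ of finite sets of edges is
\emph{tame} if the following holds.
\begin{itemize}
\item When $q>p$: the cardinalities of the $E_n$ are bounded, and the
lengths of their edges are bounded away from zero.
\item When $q=p$: the set $\widehat E$ is compact and contains no pair
$(u,u)$ with $u\in M$.
\end{itemize}
A sequence $T=(T_n)$ of flows is \emph{bounded} if
$\sup_n\cost(T_n)<\infty$. We then put
\[
 \tau(T)=\sup\bigl\{\lim\cost(T_n\one_{E_n}):E\text{ tame}\bigr\}.
\]
A sequence $(z_n)$ is \emph{diffuse} if $z_n=\partial Z_n$ for a
bounded sequence of flows $Z$ with $\tau(Z)=0$.
\end{definition}

The first tameness condition implies the second. Finite unions of tame
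sequences are tame. The functional $\tau$ is subadditive, and
$\tau(T)\leq\lim\cost(T_n)$.

\begin{definition}
A bounded sequence $(y_n)$ is \emph{simple} if
\begin{equation}\label{eq:simple}
 y_n=\sum_{v\in V}c_v\delta(v_n)+\zeta_n,\qquad
 \zeta_n\in\spn\delta(C_n),
\end{equation}
where $V\subseteq\widehat M$ is finite, $c_v\in\RR$, the sets $C_n$ are
finite and uniformly bounded, and $\widehat C$ is compact and disjoint
from $M$. When $q>p$ we require $C_n=\varnothing$. A bounded sequence
$(\mu_n)$ of finitely supported vectors is \emph{concentrated} if for
every $\varepsilon>0$ there is a simple $(y_n)$ with
$\lim N(\mu_n-y_n)<\varepsilon$.
\end{definition}

The concentrated sequences and the diffuse sequences form vector
spaces, both stable under multiplication by bounded scalar sequences.
If $F$ is finite, a bounded sequence in $\spn\delta(F)$ converges along
$\UU$, and so it is concentrated.

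\begin{lemma}[Decomposition]\label{lem:decomposition}
Every bounded sequence of flows can be written as $T_n=P_n+Z_n$, where
$P_n$ and $Z_n$ have disjoint supports, $(\partial P_n)$ is
concentrated, and $\tau(Z)=0$.
\end{lemma}

\begin{proof}
Let $B=\sup_n\cost(T_n)$. We first show that
$(\partial(T_n\one_{E_n}))$ is concentrated for each tame $E$. By
compactness there is $c>0$ such that $\rho(u,v)+\rho(u,M)>3c$ for all
$(u,v)\in\widehat E$. When $q>p$, take $c$ smaller than the lengths of
all edges of the $E_n$ as well. Let $C_n$ be the set of endpoints of
the edges of $E_n$ shorter than $c$. Then $\widehat C$ is compact and
disjoint from $M$, so these edges contribute a term $\zeta_n$ as in
\eqref{eq:simple}.

On the other edges of $E_n$ we have $\sum\abs{T_n(e)}^p\leq B/c$. Given
$r>0$, there is a finite $V\subseteq\widehat M$ such that all their
endpoints lie in $[V_n]_r$ for most $n$. Move each endpoint to a
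nearest point of $V_n$. This changes the boundary by at most $2rB/c$,
as measured by $N$, and produces a vector
$\sum_{v\in V}c_{v,n}\delta(v_n)$ with bounded coefficients. Replacing
the coefficients by their limits proves the assertion.

Now choose tame sequences $E^1,E^2,\dots$ with
$E_n^k\subseteq E_n^{k+1}$ such that the numbers
$s_k=\lim_n\cost(T_n\one_{E_n^k})$ increase to $\tau(T)$. Let $k(n)$ be
the largest $k\leq n$ with $\cost(T_n\one_{E_n^k})\leq\tau(T)+1/k$, or
$1$ if there is none. Then $\lim k(n)=\infty$. Put
$P_n=T_n\one_{E_n^{k(n)}}$ and $Z_n=T_n-P_n$. For every $k$,
\[
 \lim_n\cost(P_n-T_n\one_{E_n^k})\leq\tau(T)-s_k,
\]
so $(\partial P_n)$ is concentrated. For every tame $E$ and every $k$,
\[
 \lim_n\cost(Z_n\one_{E_n})+s_k
 \leq\lim_n\cost(T_n\one_{E_n\cup E_n^k})\leq\tau(T),
\]
so $\tau(Z)=0$.
\end{proof}

\subsection{Lower semicontinuity}

Admissibility is used only through the following lemma.

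\begin{lemma}[Paths]\label{lem:paths}
Let $(P_n)$ be a uniformly bounded sequence of paths with
$\ell(P_n)\leq\Lambda$, and let $s_n,s_n'$ be the endpoints of $P_n$.
For every $\varepsilon>0$ there is a tame $E$ such that
$E_n\subseteq P_n$ and $\rho(s_n,s_n')\leq\ell(E_n)+\varepsilon$ for
all $n$.
\end{lemma}

\begin{proof}
If $q>p$, let $E_n$ consist of the edges of $P_n$ of length at least
$r$. There are at most $\Lambda/r$ of them. The other edges have total
$D$-length at most $\Lambda r^{1/\theta-1}$. Thus
$\rho(s_n,s_n')\leq\ell(E_n)+\Lambda^\theta r^{1-\theta}$, and we take
$r$ small.

Let $q=p$, and let $G_n$ be the vertex set of $P_n$. Parametrization by
length gives a finite set $\Omega_n\subseteq[0,\Lambda]$ and a
$1$-Lipschitz surjection $\gamma_n\colon\Omega_n\to G_n$. The set
$\Omega=\{\lim t_n:t_n\in\Omega_n\}$ is compact. Sending $\lim t_n$ to
the class of $(\gamma_n(t_n))$ defines a $1$-Lipschitz map of $\Omega$
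onto $\widehat G$. So $\widehat G$ is compact, and the compact set
$\widehat G\cap M$ is a Lipschitz image of a subset of $\RR$. Hence
$\mathcal H^1(\widehat G\cap M)=0$.

Cover $\widehat G\cap M$ by finitely many open balls with centers
$u^i\in M$ and radii $r_i$, where $\sum2r_i<\varepsilon$. Let $E_n$
consist of the edges of $P_n$ whose endpoints do not lie in a common
ball. The set $\widehat E\subseteq\widehat G^2$ is compact. If it
contained $(u,u)$ with $u\in M$, then $u$ would lie in one of the
balls, and so would both endpoints of an edge of $E_n$ for most $n$.
Thus $E$ is tame.

Finally, put $f=\rho(s_n,\cdot)$. The interval $[0,\rho(s_n,s_n')]$ is
covered by the intervals with endpoints $f(u),f(v)$, for $(u,v)\in P_n$.
Those with $(u,v)\notin E_n$ lie in
$\bigcup_i[f(u^i)-r_i,f(u^i)+r_i]$. Comparing measures gives the
estimate.
\end{proof}

\begin{proposition}\label{prop:lsc}
Let $(y_n)$ be concentrated, let the sets $A_n$ be finite and pointed,
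and let $W$ be a bounded sequence of flows with
$\partial W_n\equiv_{A_n}y_n$. If $\tau(W)=0$, then
$\lim N_{A_n}(y_n)=0$.
\end{proposition}

\begin{proof}
In the first two steps $\tau(W)$ is arbitrary, and $B>0$ denotes an
upper bound for $\cost(W_n)$.

\emph{Step 1. If $y_n=\sum_{v\in V}c_v\delta(v_n)$, then
$\lim N_{A_n}(y_n)\leq\tau(W)$.}
We may assume that some $c_v$ is nonzero. Let $m_0$ and $m_1$ be the
least and greatest nonzero values of $\abs{\sum_{v\in I}c_v}$, for
$I\subseteq V$. Fix $0<\sigma<1$ and put $\eta=m_0\sigma^{1/(1-p)}$.
Choose a tame $E$ with
$\lim\cost(W_n\one_{E_n})\geq\tau(W)-\sigma\eta^p$, and set
$H_n=\{e\notin E_n:\abs{W_n(e)}\geq\eta\}$. If $E'$ is tame, then so is
$E\cup E'$, and hence
\begin{equation}\label{eq:H-small}
 \lim\ell(E_n'\cap H_n)
 \leq\eta^{-p}\lim\cost(W_n\one_{E_n'\setminus E_n})\leq\sigma.
\end{equation}

Apply Lemma~\ref{lem:forest} to $W_n$ with
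\[
 \varphi_e(s)=
 \begin{cases}
  s^p\rho(e),&e\in E_n,\\
  \sigma s^p\rho(e),&e\in H_n,\\
  m_0^{p-1}s\,\rho(e),&\text{otherwise}.
 \end{cases}
\]
By part (b), the resulting flow $U_n$ satisfies
$m_0\leq\abs{U_n}\leq m_1$ on its support. Since $p<1$, we have
$m_0^{p-1}s\leq\sigma s^p$ for $s\leq\eta$, and $m_0^{p-1}s\geq s^p$
for $s\geq m_0$. Therefore
\begin{equation}\label{eq:U-cost}
 \cost(U_n\one_{M^2\setminus H_n})+\sigma\cost(U_n\one_{H_n})
 \leq\cost(W_n\one_{E_n})+\sigma B.
\end{equation}
In particular, $\ell(\supp U_n)\leq2B/(\sigma m_0^p)$. By part (c), the
sets $\supp U_n$ are uniformly bounded, and each is the edge-disjoint
union of $2\abs V$ paths, some possibly trivial. Apply
Lemma~\ref{lem:paths} to each of these sequences of paths, with
$\varepsilon=\sigma/(2\abs V)$, and let $E'$ be the union of the tame
sequences obtained. The formula for $\partial U_n$ in (c) gives
\begin{align*}
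 N_{A_n}(y_n)\leq N(\partial U_n)
 &\leq\cost(U_n\one_{E_n'})+m_1^p\sigma\\
 &\leq\cost(U_n\one_{M^2\setminus H_n})
   +m_1^p\bigl(\ell(E_n'\cap H_n)+\sigma\bigr).
\end{align*}
By \eqref{eq:H-small} and \eqref{eq:U-cost}, the limit is at most
$\tau(W)+\sigma(B+2m_1^p)$. Let $\sigma\to0$.

\emph{Step 2. If $(y_n)$ is simple, then
$\lim N_{A_n}(y_n)\leq7\tau(W)$.}
Write $y_n$ as in \eqref{eq:simple}. By Step 1 we may assume that $q=p$
and $\widehat C\neq\varnothing$. We may also assume that
\begin{equation}\label{eq:away}
 \lim\rho(v_n,A_n)>0\qquad(v\in V).
\end{equation}
Indeed, any other term $c_v\delta(v_n)$ can be removed from $y_n$ by
changing $W_n$ by a flow whose cost has limit zero.

Fix $\varepsilon>0$. There is $r>0$ such that
\begin{equation}\label{eq:near-C}
 \lim\cost(W_n\one_{[C_n]_r^2})\leq\tau(W)+\varepsilon.
\end{equation}
Otherwise, let $j(n)$ be the largest $j\leq n$ such that the cost of
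$W_n$ on $[C_n]_{1/j}^2$ exceeds $\tau(W)+\varepsilon$, or $1$ if there
is none. Then $\lim j(n)=\infty$, so the sets
$E_n=\supp W_n\cap[C_n]_{1/j(n)}^2$ satisfy
$\widehat E\subseteq\widehat C^2$. They form a tame sequence, which
contradicts the definition of $\tau(W)$.

Choose $0<s<r/2$ with $4sB/r\leq\varepsilon$. Take a finite
$s/2$-net of $\widehat C$, and add to $V$, with zero coefficients,
those of its points that satisfy \eqref{eq:away}. With
$A_n'=A_n\cup V_n$, we have $C_n\subseteq[A_n']_s$ for most $n$. Apply
Lemma~\ref{lem:cutoff} with the set $A_n'$, with $t=1$, and with
$\chi=(1-\rho(\cdot,C_n)/s)^+$. Since $\rho(u,A_n')\leq2s$ whenever
$\chi(u)>0$, the weight satisfies $w\leq3\rho$. An edge outside
$[C_n]_r^2$ with nonzero weight has length at least $r/2$ and weight at
most $2s$. So \eqref{eq:near-C} gives
\[
 \lim N_{A_n'}(y_n)\leq3(\tau(W)+\varepsilon)+4sB/r
 \leq3\tau(W)+4\varepsilon.
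\]

Thus there are flows $R_n$ and scalars $c_{v,n}$ with
\[
 \lim\cost(R_n)\leq3\tau(W)+4\varepsilon,\qquad
 y_n-\partial R_n\equiv_{A_n}\sum_{v\in V}c_{v,n}\delta(v_n).
\]
By \eqref{eq:coefficient} and \eqref{eq:away}, the scalars are bounded
for most $n$. Changing $R_n$ by flows whose cost has limit zero, we may
replace the scalars by their limits. Step 1, applied to $W-R$, now
yields
\[
 \lim N_{A_n}(y_n)\leq\tau(W-R)+\lim\cost(R_n)
 \leq7\tau(W)+8\varepsilon.
\]

\emph{Step 3.} Assume the hypotheses of the proposition and fix
$\varepsilon>0$. There are flows $R_n$ with
$\lim\cost(R_n)<\varepsilon$ such that $(y_n-\partial R_n)$ is simple.
Since $\tau(W-R)\leq\varepsilon$, Step 2 gives
$\lim N_{A_n}(y_n)\leq8\varepsilon$.
\end{proof}

\subsection{Splitting a flow}

\begin{proposition}[Splitting]\label{prop:splitting}
Let $(y_n)$ be concentrated and $(z_n)$ diffuse. Let $\Xi$ be a bounded
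subset of $\spn\delta(F)$ for some finite $F$, and let
$B,\varepsilon>0$. Most $n$ have the following property. Whenever $A$
is finite and pointed, $\xi\in\Xi$, $\abs a\leq1$, and $T$ is a flow
with
\[
 \cost(T)\leq B,\qquad \partial T\equiv_A\xi+a(y_n+z_n),
\]
there are flows $T',T''$ such that $\partial T'\equiv_A\xi+ay_n$,
$\partial T''\equiv_Aaz_n$, and
\begin{equation}\label{eq:splitting}
 \cost_w(T')+\cost_w(T'')\leq\cost_w(T)+\varepsilon
 \quad\text{for all weights }0\leq w\leq2\rho.
\end{equation}
In particular,
\begin{equation}\label{eq:orthogonal}
 \lim N(y_n+z_n)=\lim N(y_n)+\lim N(z_n).
\end{equation}
\end{proposition}

\begin{proof}
Otherwise there are counterexamples $A_n,\xi_n,a_n,T_n$ for most $n$.
Decompose $T_n=P_n+Z_n$ by Lemma~\ref{lem:decomposition}, and write
$a_nz_n=\partial Z_n'$ with $\tau(Z')=0$. The sequence
$\mu_n=\xi_n+a_ny_n-\partial P_n$ is concentrated, and
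$\mu_n\equiv_{A_n}\partial(Z_n-Z_n')$. By Proposition~\ref{prop:lsc},
there are flows $R_n$ with $\partial R_n\equiv_{A_n}\mu_n$ and
$\lim\cost(R_n)=0$. The flows $T_n'=P_n+R_n$ and $T_n''=Z_n-R_n$ have
the required boundaries. Since $P_n$ and $Z_n$ have disjoint supports,
\[
 \cost_w(T_n')+\cost_w(T_n'')\leq\cost_w(T_n)+4\cost(R_n)
 \qquad(0\leq w\leq2\rho).
\]
This is a contradiction for most $n$. To obtain \eqref{eq:orthogonal},
take $A=\{0\}$, $\xi=0$, $a=1$, $w=\rho$ and $B$ large, and use
\eqref{eq:flow-formula}.
\end{proof}

\section{Proper bases}\label{sec:proper}

For a bounded sequence $x=(x_n)$ in $\Fp(M)$, put
\[
 \sep(x)=\lim_n\lim_kN(x_n-x_k).
\]
This quantity is subadditive, $\sep(x)\leq2\lim N(x_n)$, and
$\sep(x)\geq\Delta^p$ if $x$ is $\Delta$-separated. Approximate the
$x_n$ by finitely supported vectors, represent these by a bounded
sequence of flows, and apply Lemma~\ref{lem:decomposition}. For each
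$\varepsilon>0$ we obtain a simple sequence $y$ and a diffuse sequence
$z$ such that
\begin{equation}\label{eq:approximation}
 N(x_n-y_n-z_n)<\varepsilon\ \text{ for most }n,
 \qquad \sep(y+z)\geq\sep(x)-2\varepsilon.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $x$ be bounded and $\Delta$-separated, and take $y,z$ as in
\eqref{eq:approximation}. Since $M$ is proper, $\widehat M=M$. Hence
$y_n$ equals a fixed finitely supported vector $\mu$ for most $n$, and
\[
 \lim N(z_n)\geq\tfrac12\sep(z)=\tfrac12\sep(y+z)
 \geq\tfrac12\Delta^p-\varepsilon.
\]
Choose $n_1<n_2<\cdots$ recursively so that
$N(x_{n_j}-\mu-z_{n_j})<\varepsilon$,
$N(z_{n_j})\geq\Delta^p/2-2\varepsilon$, and
\[
 N(\xi+az_{n_j})\geq N(\xi)+\abs a^pN(z_{n_j})-2^{-j}\varepsilon
\]
whenever $\xi=b\mu+\sum_{i<j}a_iz_{n_i}$ and
$\abs a,\abs b,\abs{a_i}\leq1$. The last condition holds for most
choices of $n_j$, by Proposition~\ref{prop:splitting} with the zero
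concentrated sequence, $A=\{0\}$ and $w=\rho$.

Let $(a_j)$ be finitely supported with $\sum\abs{a_j}^p=1$. Then
$\abs{\sum a_j}\leq1$. Removing the terms $a_jz_{n_j}$ one at a time,
starting with the last, gives
\[
 N\Bigl(\sum_ja_jx_{n_j}\Bigr)
 \geq N\Bigl(\sum_ja_j\mu+\sum_ja_jz_{n_j}\Bigr)-\varepsilon
 \geq\tfrac12\Delta^p-4\varepsilon.
\]
Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\section{Arbitrary bases}\label{sec:general}

Without properness the simple part need not converge, and its later
terms can cancel against the earlier diffuse terms. We therefore work
modulo the supports of the later simple terms. The first task is to
show that the discounted quotients still detect the separation of the
sequence.

\subsection{Recovering the separation}

\begin{lemma}[Pairing]\label{lem:pairing}
Let $V\subseteq\widehat M$ be finite and pointed, and let $\mu=(\mu_n)$
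be a bounded sequence of finitely supported vectors. Then
\[
 \sep(\mu)\leq2\lim_n\lim_mN_{V_m}^t(\mu_n)
\]
for $t=1$. If $\mu$ is simple, the same holds for $t=\lambda$.
\end{lemma}

\begin{proof}
Let $t=1$. Choose
$\xi_{n,m}=\sum_{v\in V\setminus\{0\}}c_{n,m}^v\delta(v_m)$ with
$N(\mu_n-\xi_{n,m})\leq N_{V_m}(\mu_n)+1/m$. The points $v_m$, $v\in V$,
are uniformly separated for most $m$. For those $m$,
\eqref{eq:coefficient} bounds the coefficients independently of $n$ and
$m$. We have
\begin{multline*}
 N(\mu_n-\mu_k)\leq N(\mu_n-\xi_{n,m})+N(\mu_k-\xi_{k,m})\\
 +\sum_v\abs{c_{n,m}^v-c_{k,m}^v}^p\rho(v_m,0).
\end{multline*}
Take limits in $m$, then in $k$, and then in $n$. The last sum
disappears, and the assertion follows.

For the second assertion we may assume $q>p$, since otherwise
$\lambda=1$. Then $\mu_n=\sum_{u\in S}c_u\delta(u_n)$, where
$S\subseteq\widehat M\setminus\{0\}$ is finite and all $c_u\neq0$. For
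most $n$, the map $u\mapsto u_n$ is a bijection from $S$ onto
$\supp\mu_n$. Only finitely many choices occur in
Lemma~\ref{lem:partition}. So there are a partition $\mathcal P$ of $S$
and points $v^I\in V$ such that
\[
 \lim_n\lim_mN_{V_m}^\lambda(\mu_n)
 =\sum_{I\in\mathcal P}\lim_n\lim_m
 Q^\lambda\Bigl(\sum_{u\in I}c_u\delta(u_n),v_m^I\Bigr).
\]
Fix a block $I$, and put $\nu_n=\sum_{u\in I}c_u\delta(u_n)$, $v=v^I$
and $c=\sum_{u\in I}c_u$. By subadditivity it suffices to prove
$\sep(\nu)\leq2\lim_n\lim_mQ^\lambda(\nu_n,v_m)$.

We have $\nu_n(M)=c$ for most $n$. If $c=0$, then
$Q^\lambda(\nu_n,v_m)=N(\nu_n)$ and the inequality is clear. Otherwise,
choose $b_{n,m}\in M$ attaining the infimum in $Q^\lambda(\nu_n,v_m)$
within $1/m$. The numbers
\[
 \alpha_{n,m}=N\bigl(\nu_n-c\delta(b_{n,m})\bigr),\qquad
 r_{n,m}=D(b_{n,m},v_m)
\]
are bounded. Let $\alpha$ and $r$ be their iterated limits. The
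triangle inequality for $D$ gives
\[
 N(\nu_n-\nu_k)\leq\alpha_{n,m}+\alpha_{k,m}
 +\abs c^p(r_{n,m}+r_{k,m})^\theta.
\]
Taking limits as before, we get
$\sep(\nu)\leq2\alpha+\abs c^p(2r)^\theta
=2(\alpha+\lambda\abs c^pr^\theta)$, as required.
\end{proof}

\begin{lemma}[Recovery]\label{lem:recovery}
Let $y$ be simple, $z$ diffuse, and $\varepsilon>0$. There are finite
pointed sets $Y_m\supseteq\supp y_m$ with the following property. For
each finite pointed $F\subseteq M$ and most $n$, there is $L\in\UU$
such that
\[
 N_A^\lambda(y_n)+N_A(z_n)\geq\tfrac12\sep(y+z)-\varepsilon
\]
whenever $A=F\cup\bigcup_{m\in J}Y_m$ with $J\subseteq L$ finite.
\end{lemma}

\begin{proof}
Write $y$ as in \eqref{eq:simple}, with $0\in V$. Choose $\eta>0$ with
\[
 \eta\Bigl(3+\sup_n\bigl(N(y_n)+N(z_n)\bigr)\Bigr)\leq\varepsilon,
\]
and $c>0$ such that $\rho(v,M)>c$ for all $v\in\widehat C$. Enlarge
$V$, using zero coefficients, so that $C_m\subseteq[V_m]_{\eta c}$ for
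most $m$. Put $Y_m=V_m\cup C_m$.

Fix $F$. We claim that for each finitely supported $\mu$ and
$t\in\{\lambda,1\}$ there is $L\in\UU$ such that
\begin{equation}\label{eq:future}
 \lim_mN_{F\cup V_m}^t(\mu)\leq(1+\eta)N_A^t(\mu)+\eta
\end{equation}
for all $A$ as in the statement. We may assume $k=\abs{\supp\mu}>0$.
For nonempty $I\subseteq\supp\mu$ and $v\in F\cup V$, put
$Q_I(v)=\lim_mQ^t(\mu|_I,v_m)$. Let $L$ be the set of $m$ such that
$C_m\subseteq[V_m]_{\eta c}$, every point of $C_m$ is at distance at
least $c$ from $\supp\mu$, and
\[
 Q_I(v)\leq Q^t(\mu|_I,v_m)+\eta/k\qquad\text{for all $I$ and $v$}.
\]
Then $L\in\UU$. Suppose that $a\in C_m$ with $m\in L$. This forces
$q=p$ and $t=1$. Choose $v\in V$ with $\rho(a,v_m)\leq\eta c$. By
\eqref{eq:Q1},
\[
 Q^1(\mu|_I,v_m)\leq Q^1(\mu|_I,a)+\abs{\mu(I)}^p\eta c
 \leq(1+\eta)Q^1(\mu|_I,a).
\]
Hence, for every $a\in A$, there is $v\in F\cup V$ such that
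$Q_I(v)\leq(1+\eta)Q^t(\mu|_I,a)+\eta/k$ for all $I$. Sum this over the
blocks of a partition that is optimal for $N_A^t(\mu)$ in
Lemma~\ref{lem:partition}. The same lemma, applied to $F\cup V_m$,
gives \eqref{eq:future}.

By Lemma~\ref{lem:pairing}, most $n$ satisfy
\[
 \lim_mN_{F\cup V_m}^\lambda(y_n)+\lim_mN_{F\cup V_m}(z_n)
 \geq\tfrac12\sep(y+z)-\eta.
\]
For such an $n$, apply \eqref{eq:future} to $y_n$ with $t=\lambda$ and
to $z_n$ with $t=1$, and intersect the two sets $L$. The choice of
$\eta$ finishes the proof.
\end{proof}

\subsection{Quantitative selection}

\begin{theorem}\label{thm:selection}
Let $M$ be admissible and let $x=(x_n)$ be bounded in $\Fp(M)$. If
$c>0$ and
\[
 c^p<\frac{\sep(x)}{2(1+\lambda)},
\]
then $x$ has a subsequence with lower $\ell_p$-estimate $c$. In
particular, $\Fp(M)$ has the $\kappa_{p,q}$-strong Schur $p$-property.
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1$. Take $y,z$ as in \eqref{eq:approximation} and
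$(Y_m)$ as in Lemma~\ref{lem:recovery}. Put
\[
 x_n'=y_n+z_n,\qquad S_n=\{0\}\cup\supp z_n,\qquad B=2+\sup_nN(x_n').
\]
We choose indices $n_1<n_2<\cdots$ and sets $L_j\in\UU$ recursively. At
step $j$, put
\[
 F_j=\{0\}\cup\bigcup_{i<j}(Y_{n_i}\cup S_{n_i}),\qquad
 \Xi_j=\Bigl\{\sum_{i<j}a_ix_{n_i}':\abs{a_i}\leq1\Bigr\}.
\]
Most $n$ belong to $L_1,\dots,L_{j-1}$, satisfy
$N(x_n-x_n')<\varepsilon$, have the property in
Proposition~\ref{prop:splitting} for $\Xi_j$, $B$ and
$2^{-j}\varepsilon$, and have the property in Lemma~\ref{lem:recovery}
for $F_j$. Let $n_j$ be such an index, larger than the previous ones,
and let $L_j$ be the set given by Lemma~\ref{lem:recovery}.

Let $\sum_{j=1}^k\abs{a_j}^p=1$, and put
\[
 G_j=\{0\}\cup\bigcup_{j<i\leq k}Y_{n_i}\quad(0\leq j\leq k),
 \qquad A_j=F_j\cup G_j\quad(1\leq j\leq k).
\]
Since $n_i\in L_j$ for $i>j$, we have
\begin{equation}\label{eq:diagonal}
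 N_{A_j}^\lambda(y_{n_j})+N_{A_j}(z_{n_j})
 \geq\tfrac12\sep(x)-2\varepsilon.
\end{equation}

Choose a flow $T_k$ with $\partial T_k=\sum_ja_jx_{n_j}'$ and
$\cost(T_k)\leq N(\partial T_k)+\varepsilon\leq B-1$. We now work
backwards from $j=k$ to $j=1$. Suppose that
\[
 \partial T_j\equiv_{G_j}\sum_{i\leq j}a_ix_{n_i}',\qquad
 \cost(T_j)\leq B-1+\sum_{j<i\leq k}2^{-i}\varepsilon.
\]
By the choice of $n_j$, there are flows $T_{j-1}$ and $T_j''$ with
\[
 \partial T_{j-1}\equiv_{G_j}\sum_{i<j}a_ix_{n_i}'+a_jy_{n_j},\qquad
 \partial T_j''\equiv_{G_j}a_jz_{n_j},
\]
such that
\begin{equation}\label{eq:step}
 \cost_w(T_{j-1})+\cost_w(T_j'')\leq\cost_w(T_j)+2^{-j}\varepsilon
 \qquad(0\leq w\leq2\rho).
\end{equation}
Since $G_{j-1}=G_j\cup Y_{n_j}$, the flow $T_{j-1}$ satisfies the
hypotheses for the next step. Note also that
$\partial T_{j-1}\equiv_{A_j}a_jy_{n_j}$ and
$\partial T_j''\equiv_{A_j}a_jz_{n_j}$.

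Put $w_j=w[Y_{n_j},A_j,\lambda]$ and $w_j''=w[S_{n_j},A_j,1]$. By
Lemma~\ref{lem:cutoff} and \eqref{eq:diagonal},
\begin{equation}\label{eq:charge}
 \cost_{w_j}(T_{j-1})+\cost_{w_j''}(T_j'')
 \geq\abs{a_j}^p\bigl(\tfrac12\sep(x)-2\varepsilon\bigr).
\end{equation}
We have $Y_{n_i}\subseteq A_j$ for $i\neq j$, and
$S_{n_j}\subseteq A_i$ for $i>j$. So Lemma~\ref{lem:assembly} applies
to the family $w_1,\dots,w_k$, and also to each family
$w_j'',w_{j+1},\dots,w_k$. Thus the functions
\[
 \sigma_j=(1+\lambda)\rho-\sum_{j<i\leq k}w_i\qquad(0\leq j\leq k)
\]
satisfy $0\leq\sigma_j\leq2\rho$. For $j\geq1$ they also satisfy
$\sigma_j\geq w_j''$ and $\sigma_j=\sigma_{j-1}+w_j$. Taking
$w=\sigma_j$ in \eqref{eq:step}, we obtain
\[
 \cost_{\sigma_j}(T_j)+2^{-j}\varepsilon
 \geq\cost_{\sigma_{j-1}}(T_{j-1})
 +\cost_{w_j}(T_{j-1})+\cost_{w_j''}(T_j'').
\]
Summing over $j$ and using \eqref{eq:charge} gives
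$(1+\lambda)\cost(T_k)\geq\frac12\sep(x)-3\varepsilon$. Hence
\[
 N\Bigl(\sum_ja_jx_{n_j}\Bigr)\geq\cost(T_k)-2\varepsilon
 \geq\frac{\sep(x)}{2(1+\lambda)}-5\varepsilon.
\]
For small $\varepsilon$ this exceeds $c^p$. The last assertion follows
because $\sep(x)\geq\Delta^p$ for $\Delta$-separated sequences.
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{The constant}

In the following example, each diffuse term is cancelled by many later
concentrated terms.

\begin{proposition}\label{prop:sharp}
Let $M$ be admissible. Suppose that it contains points
$0=u^0,u^1,u^2,\dots$ and $v^1,v^2,\dots$ with
\begin{equation}\label{eq:bipartite}
 D(u^i,u^j)=D(v^i,v^j)=2\quad(i\neq j),\qquad
 D(u^i,v^j)=1\quad\text{for all }i,j.
\end{equation}
If $\Fp(M)$ has the $K$-strong Schur $p$-property, then
$K\geq\kappa_{p,q}$.
\end{proposition}

\begin{proof}
Choose disjoint sets $I_n\subseteq\NN$ with $\abs{I_n}=n$, and put
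\[
 z_n=n^{-1/p}\sum_{i\in I_n}\delta(v^i),\qquad x_n=\delta(u^n)-z_n.
\]
The vector $z_n$ is the boundary of a flow on the $n$ edges $(v^i,0)$,
$i\in I_n$, each of cost $1/n$. These edges are uniformly separated in
$M^2$, so a tame sequence contains a bounded number of them for most
$n$. Hence $(z_n)$ is diffuse, and $N(z_n)\leq1$.

In fact $N(z_n)=1$. Let $U$ be a flow with $\partial U=z_n$ as in
Lemma~\ref{lem:forest}, for $A=\{0\}$. The coefficients of $z_n$ are
positive and equal. So each $v^i$, $i\in I_n$, is joined to $0$, and
$\abs U^p\geq1/n$ on $\supp U$. Orient the tree towards $0$, and follow
the path from $v^i$ until it first leaves the open $D$-ball of radius
$1$ about $v^i$. This part of the path has length at least $1$, and all
its edges start in that ball. The balls are disjoint, so these $n$
parts have no edge in common. Thus $\cost(U)\geq1$.

The Dirac vectors of a bounded sequence of points form a concentrated
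sequence. So \eqref{eq:orthogonal} gives $\lim N(x_n)=2^\theta+1$ and,
for fixed $n$,
\[
 \lim_kN(x_n-x_k)=\lim_kN\bigl(\delta(u^n)-\delta(u^k)-z_n\bigr)+1.
\]
Choose $k(n)\neq n$ at which the limit on the right is attained within
$1/n$, and apply \eqref{eq:orthogonal} to
$(\delta(u^n)-\delta(u^{k(n)}))$ and $(-z_n)$. We obtain
\begin{equation}\label{eq:example-sep}
 \sep(x)=2^\theta+2=2(1+\lambda).
\end{equation}

Next we show that no subsequence of $x$ has a lower $\ell_p$-estimate
greater than $1$. Let $J\subseteq\NN$ be infinite and let $r\in\NN$.
Choose disjoint finite sets $J_0,\dots,J_r\subseteq J$, with
$\abs{J_0}=1$, together with bijections
\[
 \iota\colon J_{g+1}\longrightarrow\bigcup_{n\in J_g}I_n
 \qquad(0\leq g<r).
\]
Let $a_n=1$ on $J_0$, and recursively let $a_m=a_nn^{-1/p}$ when
$\iota(m)\in I_n$. Then $\sum_{n\in J_g}a_n^p=1$ for each $g$, so
$\sum_na_n^p=r+1$. On the other hand,
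\[
 \sum_na_nx_n=\sum_{n\in J_0}\delta(u^n)
 +\sum_{g=1}^r\sum_{m\in J_g}
   a_m\bigl(\delta(u^m)-\delta(v^{\iota(m)})\bigr)
 -\sum_{n\in J_r}a_nz_n.
\]
Hence $N(\sum_na_nx_n)\leq2^\theta+r+1$. Letting $r\to\infty$ proves
the assertion.

It remains to normalize. Put
$\tilde x_n=(2^\theta+1)^{1/p}x_n/\norm{x_n}$ and let $\varepsilon>0$
be small. By \eqref{eq:example-sep}, there is an infinite set $J$ such
that $N(x_n-\tilde x_n)\leq\varepsilon$ and
$N(\tilde x_n-\tilde x_k)\geq2(1+\lambda)-3\varepsilon$ for all
distinct $n,k\in J$. Any lower estimate $c$ of a subsequence of
$(\tilde x_n)_{n\in J}$ satisfies $c^p\leq1+\varepsilon$. The vectors
$\tilde x_n$ have equal norms, so the $K$-strong Schur $p$-property
gives
\[
 \frac{2(1+\lambda)-3\varepsilon}{2K^p}\leq1+\varepsilon.
\]
Letting $\varepsilon\to0$, we obtain $K^p\geq1+\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
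The first assertion is contained in Theorem~\ref{thm:selection}. In
$c_0$, the vectors
\[
 u^n=\sum_{i=1}^ne_{2i}-e_{2n+2}\quad(n\geq0),\qquad
 v^n=\sum_{i=1}^ne_{2i-1}-e_{2n+1}\quad(n\geq1)
\]
satisfy \eqref{eq:bipartite} for the norm distance. Translate them by
$-u^0$. Proposition~\ref{prop:sharp} then applies to the $q$-metric
space $(c_0,\norm{\cdot}^{1/q})$.
\end{proof}

\subsection{The endpoint \texorpdfstring{$q=p$}{q=p}}

We use the following consequence of a lemma of Kirchheim
\cite{Kirchheim}; see \cite[Corollary~1.12]{AGPP}. A complete metric
space fails to be purely $1$-unrectifiable if and only if it contains a
bi-Lipschitz copy of a compact subset of $\RR$ of positive measure.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:selection} with $q=p$ gives (i)$\Rightarrow$(ii). The
implication (ii)$\Rightarrow$(iii) follows by normalization; see
\cite[Section~2]{AABC}. By Khintchine's inequality, $L_p[0,1]$ contains
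a copy of $\ell_2$, and no subsequence of the unit vector basis of
$\ell_2$ has a positive lower $\ell_p$-estimate. Thus
(iii)$\Rightarrow$(iv).

Suppose that (i) fails. Let $\gamma\colon\Omega\to(M,\rho)$ be a
bi-Lipschitz embedding of a compact set $\Omega\subseteq\RR$ of
positive measure. Let $Y\subseteq L_p(\RR)$ be the span of the
functions $\one_{[s,t)}$ with $s<t$ in $\Omega$. The formula
$S\one_{[s,t)}=\delta(\gamma(t))-\delta(\gamma(s))$ defines a linear
map on $Y$. Every element of $Y$ is a combination of such indicators
with disjoint supports, so $\norm S^p\leq\Lip(\gamma)$. Extend
$\gamma^{-1}$ to a Lipschitz function $f\colon(M,\rho)\to\RR$ by
McShane's theorem. By \eqref{eq:slicing}, $\Sigma_fS$ is the identity
on $Y$. Hence $\overline Y$ embeds in $\Fp(M)$.

Subtracting the indicators of the gaps of $\Omega$ shows that
$\one_{\Omega\cap[s,t)}\in\overline Y$ for $s<t$ in $\Omega$. These
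functions span a dense subspace of $L_p(\Omega)$, which is isometric to
$L_p[0,1]$. So (iv) fails.

Finally, the countable space defined by \eqref{eq:bipartite}, with
$d=D^{1/p}$, is complete and satisfies (i). By
Proposition~\ref{prop:sharp}, the constant in (ii) cannot be lowered.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{A question on the strong Schur
\texorpdfstring{$p$}{p}-property}

It is asked in \cite[Section~6]{AABC} whether the free $p$-space over
some metric space has the Schur $p$-property without having the strong
one. For $p<1$ the answer is negative, even among $p$-metric spaces.

\begin{corollary}
Every Lipschitz-free $p$-space with the Schur $p$-property has the
$2^{1/p}$-strong Schur $p$-property. If $M$ is a subset of a
finite-dimensional normed space, then $\Fp(M)$ has the $1$-strong Schur
$p$-property.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:B} and~\ref{thm:C} to the completion of the
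base.
\end{proof}

\subsection{Spaces with separating dual and the lifting property}

A $p$-Banach space $X$ has the $p$-Lipschitz lifting property exactly
when the linearization $\Fp(X)\to X$ of the identity has a bounded
linear right inverse \cite[Proposition~4.5]{AK}. It is shown in
\cite[Section~7.3]{AAC} that infinite-dimensional $q$-Banach spaces
with $q>p$ fail this property. Theorem~\ref{thm:B} gives an obstruction
that does not require higher convexity.

\begin{corollary}
Let $X$ be a $p$-Banach space whose dual separates points. Then
$\Fp(X)$ has the $2^{1/p}$-strong Schur $p$-property. If $X$ has the
$p$-Lipschitz lifting property, then $X$ has the strong Schur
$p$-property.
\end{corollary}

\begin{proof}
Let $\Omega\subseteq\RR$ be compact and of positive measure, and let
$\gamma\colon\Omega\to X$ satisfy
$\norm{\gamma(s)-\gamma(t)}^p\leq L\abs{s-t}$. Fix $s<t$ in $\Omega$,
and let $(s_i,t_i)$ be the components of $[s,t]\setminus\Omega$. The
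series $x=\sum_i(\gamma(t_i)-\gamma(s_i))$ converges in $X$, and
$\norm x^p\leq L\abs{[s,t]\setminus\Omega}$.

For $\phi\in X^*$, extend $\phi\circ\gamma$ affinely across the gaps.
Since $1/p>1$, the extension is Lipschitz and its derivative vanishes
almost everywhere on $\Omega$. Hence
$\phi(\gamma(t)-\gamma(s))=\phi(x)$. As $X^*$ separates points,
\[
 \norm{\gamma(t)-\gamma(s)}^p\leq L\abs{[s,t]\setminus\Omega}.
\]
At a density point of $\Omega$ this rules out a lower Lipschitz bound.
Thus $(X,\norm{\cdot}^p)$ is purely $1$-unrectifiable, and
Theorem~\ref{thm:B} applies. A linear right inverse embeds $X$ in
$\Fp(X)$, and the strong Schur $p$-property is preserved by subspaces
and isomorphisms \cite[Section~2]{AABC}.
\end{proof}

For example, $\Fp(\ell_p)$ has the $2^{1/p}$-strong Schur $p$-property.
The Hardy space $H_p$ of the disc, regarded as a real space, has
separating dual and contains a copy of $\ell_2$ spanned by lacunary
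monomials. It therefore fails the $p$-Lipschitz lifting property.

\end{document}
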